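\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{enumerate,mathrsfs}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\begin{document}
\title{Measurable Liv\v{s}ic regularity by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the general measurable Liv\v{s}ic regularity theorem of I.D. Morris. We solve one linear equation for the transfer operator, and identify its solution with the measurable one by truncation and dominated convergence. No twisted operators, perturbation theory, martingales or ergodic theorems are used. The same proof allows the multiplier hypothesis on the cocycle to be weakened, which we illustrate with unbounded cocycles of Sobolev class.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a nonsingular transformation $T$ of a probability space $(X,\mathcal{F},\mu)$, one calls $f\colon X\to\mathbb{R}$ a \emph{coboundary} when the equation $f=h\circ T-h$ has a measurable solution $h$. Coboundaries are the usual obstruction to non-degenerate limit laws for ergodic sums and to the ergodicity of skew products. The solutions which arise in such problems are often known only to be measurable, and one would like to show that they inherit the regularity of $f$. Results of this type begin with the work of Liv\v{s}ic on hyperbolic systems \cite{Li71,Li72}. They have since been obtained for many particular classes of maps, frequently with the help of transfer operators (see for example \cite{Go06,Je02,NiPe12,PaPo97,PoYu99}).

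I.D. Morris showed in \cite{Mo25} that a few abstract properties of the transfer operator suffice for such a result, with no integrability assumption on $h$. In this note we give an elementary proof of his theorem, which we state with the original labelling of the hypotheses.

\begin{theorem}[Morris]\label{th:main}
Let $(X,\mathcal{F},\mu)$ be a probability space and $T\colon X\to X$ a measurable map. Let $\mathscr{L}$ be a bounded operator on a Banach space $\mathfrak{X}$ whose elements are classes of measurable functions $X\to\mathbb{C}$. Assume that:
\begin{enumerate}[O1.]
\item\label{it:nonsing}
$T$ is nonsingular: $\mu(T^{-1}A)=0$ whenever $\mu(A)=0$.
\item\label{it:unique}
Exactly one $T$-invariant probability measure is absolutely continuous with respect to $\mu$. Its density will be written $\chi$.
\item\label{it:embed}
$\mathfrak{X}$ is continuously and injectively embedded in $L^1(\mu)$ as a dense subspace.
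\item\label{it:dual}
For all $\phi\in\mathfrak{X}$ and $\psi\in L^\infty(\mu)$,
\[\int \psi\cdot(\mathscr{L}\phi)\,d\mu=\int(\psi\circ T)\cdot\phi\,d\mu.\]
\item\label{it:riesz}
Either $I-\mathscr{L}$ is invertible on $\mathfrak{X}$, or $1$ is isolated in the spectrum of $\mathscr{L}$ on $\mathfrak{X}$ and has a Riesz projection of finite rank.
\end{enumerate}
Assume further that $f\in\mathfrak{X}$ and that:
\begin{enumerate}[F1.]
\item\label{it:cob}
$f=h\circ T-h$ a.e., where $h$ is measurable and a.e.\ real-valued.
\item\label{it:mult}
Multiplication by $f$ is a bounded operator on $\mathfrak{X}$.
\end{enumerate}
Then both $\chi$ and $g:=h\chi$ belong to $\mathfrak{X}$. If in addition $\phi/\chi$ is a well-defined element of $\mathfrak{X}$ for each $\phi\in\mathfrak{X}$, then $\hat g:=g/\chi\in\mathfrak{X}$ satisfies $f=\hat g\circ T-\hat g$ a.e.
\end{theorem}

We prove Theorem \ref{th:main} in \S\ref{se:proof} and give an example in \S\ref{se:ex}. The idea is as follows. If $h\chi$ were integrable it would solve the Poisson equation
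\begin{equation}\label{eq:poisson}
(I-\mathscr{L})u=\mathscr{L}(f\chi).
\end{equation}
This equation has a solution in $\mathfrak{X}$, and its integrable solutions differ only by multiples of $\chi$. The whole difficulty is therefore to show that $h\chi$ is integrable. We do this by observing that truncations of $h$ give approximate solutions of \eqref{eq:poisson}, and that approximate fixed points of $\mathscr{L}$ remain so when one takes absolute values.

The proof in \cite{Mo25} applies analytic perturbation theory to the twisted operators $\phi\mapsto\mathscr{L}(e^{itf}\phi)$, identifies their eigenvalues and eigenfunctions near $1$, and differentiates at $t=0$. Backes, Dragi\v{c}evi\'c and Hafouta \cite{BaDrHa25} found a different argument, which extends to random and sequential systems under other hypotheses. They use twisted operators to show that the asymptotic variance vanishes, and then use a martingale--coboundary decomposition to express $h$ as a series which, in the deterministic case, amounts to solving \eqref{eq:poisson}. Such decompositions go back to Gordin \cite{Go69}. Also closely related is the theorem of Samek and Voln\'y \cite{SaVo92}, reproved by Morita \cite{Mo19}, that they are unique even when the transfer function is merely measurable. We use none of these results.

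The ingredients of our argument are classical, and what we contribute is their combination. Truncation is a familiar way to prove that an integrable coboundary has mean zero, a fact found in Anosov's paper \cite{An73}. Lemma \ref{le:modulus} is the approximate form of the fact that the fixed points of a Markov operator form a lattice \cite[Chapter 3]{LaMa94}; similar estimates are standard in the theory of amenability.

The proof uses the hypotheses $f\in\mathfrak{X}$ and F\ref{it:mult} only to ensure that $f\chi\in\mathfrak{X}$. Theorem \ref{th:main} therefore remains true with this single condition in their place.

\section{Proof of Theorem \ref{th:main}}\label{se:proof}

\subsection{Fundamentals: almost invariant sequences in $L^1(\mu)$}
If $\phi\in L^1(\mu)$ then by O\ref{it:nonsing} the image under $T$ of the measure $\phi\,d\mu$ has a density with respect to $\mu$. When $\phi\in\mathfrak{X}$ this density is $\mathscr{L}\phi$ by O\ref{it:dual}, so we may denote it by $\mathscr{L}\phi$ in general. This is the usual transfer operator on $L^1(\mu)$. It satisfies O\ref{it:dual} for all $\phi\in L^1(\mu)$, takes real functions to real functions, preserves integrals and satisfies $|\mathscr{L}\phi|\leq\mathscr{L}|\phi|$. In particular it is continuous on $L^1(\mu)$.

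Call a sequence $(\phi_n)$ in $L^1(\mu)$ \emph{almost invariant} if $\|\phi_n-\mathscr{L}\phi_n\|_1\to0$. Such sequences form a vector space, and if one of them converges in $L^1(\mu)$ then its limit is fixed by $\mathscr{L}$. For real $\phi$ we write $\phi^+:=\frac12(\phi+|\phi|)$.

\begin{lemma}\label{le:modulus}
If $(\phi_n)$ is almost invariant then so is $(|\phi_n|)$, and hence so is $(\phi_n^+)$ when the $\phi_n$ are real-valued.
\end{lemma}

\begin{proof}
We have
\[|\phi_n|-\mathscr{L}|\phi_n|\leq|\phi_n|-|\mathscr{L}\phi_n|\leq|\phi_n-\mathscr{L}\phi_n|.\]
The left-hand side has integral zero, so its $L^1$ norm is twice the integral of its positive part, which is at most $2\|\phi_n-\mathscr{L}\phi_n\|_1$.
\end{proof}

Applied to a constant sequence, the lemma shows that each real fixed point $\phi$ of $\mathscr{L}$ is the difference of the non-negative fixed points $\phi^+$ and $\phi^+-\phi$. The non-negative fixed points are the densities of finite invariant measures, which by O\ref{it:unique} are the non-negative multiples of $\chi$. Taking real and imaginary parts we obtain
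\begin{equation}\label{eq:fixed}
\{\phi\in L^1(\mu)\colon\mathscr{L}\phi=\phi\}=\mathbb{C}\chi.
\end{equation}

\subsection{The kernel and range of $I-\mathscr{L}$ on $\mathfrak{X}$}\label{ss:range}
By O\ref{it:riesz}, $\mathfrak{X}$ is the direct sum of a finite-dimensional $\mathscr{L}$-invariant subspace, possibly zero, and an $\mathscr{L}$-invariant subspace on which $I-\mathscr{L}$ is bijective. The dimension of the kernel of $I-\mathscr{L}$ on $\mathfrak{X}$ therefore equals the codimension of its range. The kernel is contained in $\mathbb{C}\chi$ by \eqref{eq:fixed}. The range is contained in $\mathfrak{X}_0:=\{\phi\in\mathfrak{X}\colon\int\phi\,d\mu=0\}$, which has codimension one because $\mathfrak{X}$ is dense in $L^1(\mu)$. Both inclusions must then be equalities, so that
\begin{equation}\label{eq:range}
\chi\in\mathfrak{X}\qquad\text{and}\qquad(I-\mathscr{L})\mathfrak{X}=\mathfrak{X}_0.
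\end{equation}
In particular $f\chi\in\mathfrak{X}$ by F\ref{it:mult}.

\subsection{The truncated coboundary}
Define
\[h_n:=\max\{-n,\min\{h,n\}\},\qquad f_n:=h_n\circ T-h_n.\]
Then $f_n\to f$ a.e., and $|f_n|\leq|f|$ a.e.\ because truncation does not increase distances. Hence $f_n\chi\to f\chi$ in $L^1(\mu)$ by dominated convergence. Since $h_n$ is bounded, O\ref{it:dual} gives $\mathscr{L}((h_n\circ T)\chi)=h_n\mathscr{L}\chi=h_n\chi$, and therefore
\begin{equation}\label{eq:approx}
(I-\mathscr{L})(h_n\chi)=\mathscr{L}(f_n\chi)\longrightarrow\mathscr{L}(f\chi)\quad\text{in }L^1(\mu).
\end{equation}
The left-hand side has integral zero, so $\mathscr{L}(f\chi)\in\mathfrak{X}_0$. By \eqref{eq:range} there is a solution $u\in\mathfrak{X}$ of \eqref{eq:poisson}, and \eqref{eq:approx} now says that the sequence
\[v_n:=h_n\chi-u\]
is almost invariant. It converges a.e.\ to the finite function $v:=h\chi-u$.

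\subsection{Completion of the proof}
Choose $K>0$ so large that $|v|<K\chi$ on a set of positive measure. By two applications of Lemma \ref{le:modulus} the sequence
\[(K\chi-|v_n|)^+\]
is almost invariant. It is dominated by $K\chi$, so it converges in $L^1(\mu)$ to $(K\chi-|v|)^+$. This limit is thus a fixed point of $\mathscr{L}$, and is nonzero by the choice of $K$, so by \eqref{eq:fixed} it is a positive multiple of $\chi$. It follows that $|v|<K\chi$ at almost every point where $\chi>0$. Since $h\chi$ vanishes where $\chi=0$, we obtain
\[|h\chi|\leq K\chi+|u|\quad\text{a.e.}\]

Thus $h\chi$ is integrable. As $|h_n|\leq|h|$, dominated convergence gives $v_n\to v$ in $L^1(\mu)$, so $v$ is also a fixed point of $\mathscr{L}$. By \eqref{eq:fixed} we have $v=c\chi$ for some $c\in\mathbb{C}$, and hence
\[g=h\chi=u+c\chi\in\mathfrak{X}.\]
Finally, if $g/\chi$ is a well-defined element of $\mathfrak{X}$ then it equals $h$ a.e., and the last assertion of the theorem follows from F\ref{it:cob} and O\ref{it:nonsing}.\qed

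\section{An example}\label{se:ex}

Theorem \ref{th:main} is applied in \cite{Mo25} to $\beta$-transformations, to real-analytic expanding maps and to virtually expanding maps. We add one elementary example, whose only purpose is to show that the condition $f\chi\in\mathfrak{X}$ is less restrictive than F\ref{it:mult}.

Let $\mu$ be Lebesgue measure on $X=\mathbb{R}/\mathbb{Z}$. For $s>0$ let $H^s$ be the Sobolev space of all $\phi\in L^2(\mu)$ whose Fourier coefficients satisfy
\[\|\phi\|_{H^s}^2:=|\hat\phi(0)|^2+\sum_{k\neq0}|k|^{2s}|\hat\phi(k)|^2<\infty.\]
If multiplication by $f$ has norm $M<\infty$ on $H^s$, then $\|f^n\|_1\leq\|f^n\|_{H^s}\leq M^n$ for all $n\geq1$, so $|f|\leq M$ a.e. When $s\leq\frac12$ the space $H^s$ contains unbounded functions, and for these F\ref{it:mult} fails. We nevertheless have:

\begin{theorem}
Let $m\geq2$ be an integer, let $Tx:=mx \bmod 1$ and let $s>0$. If $f\in H^s$ and $f=h\circ T-h$ a.e.\ for some measurable $h\colon X\to\mathbb{R}$, then $h\in H^s$.
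\end{theorem}

\begin{proof}
Take $\mathfrak{X}:=H^s$ and $(\mathscr{L}\phi)(x):=\frac1m\sum_{Ty=x}\phi(y)$. Hypotheses O\ref{it:nonsing}, O\ref{it:embed} and O\ref{it:dual} are immediate, and $\widehat{\mathscr{L}\phi}(k)=\hat\phi(mk)$ for all $k\in\mathbb{Z}$. If $\phi\in L^1(\mu)$ is an invariant density and $k\neq0$, then $\hat\phi(k)=\hat\phi(m^nk)\to0$ as $n\to\infty$ by the Riemann--Lebesgue lemma. This gives O\ref{it:unique} with $\chi\equiv1$. The operator $\mathscr{L}$ fixes the constants, and it preserves the mean-zero subspace of $H^s$ and has norm at most $m^{-s}<1$ there. It is therefore bounded and satisfies O\ref{it:riesz}. Since $f\chi=f\in\mathfrak{X}$, the argument of \S\ref{se:proof} applies and gives $h=h\chi\in H^s$.
\end{proof}

\end{document}
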